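\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\Ob{\overline{\mathcal{O}}}
\def\Kb{\overline{K}}
\def\kb{\overline{k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[On ultrametric stability of finite groups]{On ultrametric stability of finite groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
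Given a finite group $G$ and a finite field $k$ of characteristic $p$, we study whether approximate representations of $G$ over $k[[t]]$ are close to genuine ones, uniformly in the dimension. Fournier-Facio proved this for groups of order prime to $p$ and for $\Z/2\Z$, and left open the case of the other finite $p$-groups. We show that the answer is positive, with a polynomial estimate, whenever the Sylow $p$-subgroups of $G$ are cyclic. On the other hand, we show that it is negative for every finite abelian group containing $(\Z/p\Z)^3$. In particular, over every local field of positive characteristic there are finite $p$-groups that are not stable.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, let $\cO=k[[t]]$, and put $\cO_m=\cO/(t^m)$. If $G$ is a finite group and $R$ is a commutative $k$-algebra, then by an \emph{$R$-representation} of $G$ we mean an $RG$-module that is free of finite rank over $R$. We say that $G$ is \emph{stable} if for every $j\geq 1$ there is $m\geq j$ with the following property:
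\begin{equation}\label{eq_stable}
\text{for every $\cO_m$-representation $V$, there is an $\cO$-representation $V'$ with $V'/t^jV'\simeq V/t^jV$.}
\end{equation}
In other words, the truncation modulo $t^j$ of every $\cO_m$-point of the scheme ${\rm Hom}(G,\GL_n)$ should extend to an arc. For fixed $n$, a suitable $m$ exists by Greenberg's theorem \cite{Gre}. The issue is whether $m$ can be chosen independently of $n$.

This is the notion of $\GL(\cO)$-stability introduced by Fournier-Facio \cite{FF} as an ultrametric version of Ulam stability. It makes sense over the ring of integers of any non-Archimedean local field. When this field has characteristic $0$, he showed that all finite groups are stable. His argument is cohomological and needs $|G|$ to be nonzero in the field. In characteristic $p$, he proved stability when $|G|$ is prime to $p$ and, with a quadratic estimate, when $p=2$ and $G=\Z/2\Z$. The latter proof relies on the classification of involutions over finite local rings, whose analogue for other $p$-groups is a wild problem. Whether finite $p$-groups are stable in characteristic $p$ was left open (see \cite[\S1]{FF}), already for $\Z/3\Z$ and $\Z/4\Z$.

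Our first result treats all cyclic groups, and in fact all groups with cyclic Sylow $p$-subgroups.

\begin{thm}\label{thm1}
If the Sylow $p$-subgroups of $G$ are cyclic, then $G$ is stable. More precisely, there is $\ell\geq 1$ such that \eqref{eq_stable} holds with $m=\ell^2j$ for every $j$. If $G$ is a cyclic $p$-group of order $q$, then we may take $\ell=q$.
\end{thm}

Some loss of precision is unavoidable. Indeed, if a generator of $\Z/q\Z$ acts by the scalar $1+t^{j-1}$, with $j\geq 2$, then we get a representation modulo $t^{q(j-1)}$ that is nontrivial modulo $t^j$, while every $\cO$-representation of rank one is trivial. Hence \eqref{eq_stable} forces $m>q(j-1)$.

Our second result shows that for general finite $p$-groups the answer is negative.

\begin{thm}\label{thm2}
Let $G=\Z/q\Z\times\Z/q_1\Z\times\Z/q_2\Z$, where $1<q\leq q_1\leq q_2$ are powers of $p$. For every $m\geq q^2$, there is an $\cO_m$-representation $V$ of $G$ such that $V/t^{q^2}V$ is not the reduction of any $\cO$-representation.
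\end{thm}

Since stability passes to direct factors, we obtain

\begin{cor}\label{cor}
A finite abelian group that contains $(\Z/p\Z)^3$ is not stable. In particular, a direct product of stable finite groups need not be stable.
\end{cor}

Thus for abelian groups only those of $p$-rank two remain; we do not decide this case (see Remark~\ref{rmk_rank2}). We also point out that our problem differs from that of lifting representations from $\F_p$ to $\Z/p^2\Z$, studied recently in \cite{KM} and \cite{DC}. In equal characteristic every representation over $k$ lifts to $\cO$, and the obstructions that concern us must be invisible up to an arbitrarily high order.

Both proofs rest on the elementary divisors of matrices over $k[[t]]$. For Theorem~\ref{thm1}, we attach to an almost nilpotent operator on a lattice $V$ a second lattice, on which this operator is divisible by a large power of $t$. Grouping together the elementary divisors of this pair of lattices gives an almost invariant flag in $V$. This avoids any classification of representations over $\cO_m$. (Almost nilpotent operators on Hilbert space are also handled by means of almost invariant flags, see \cite{Her}.)

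For Theorem~\ref{thm2}, we use the rank varieties of Dade \cite{Dad} and Carlson \cite{Car2}. An $\cO$-representation of $G$ determines a determinantal locus in the projective plane over $\overline{k((t))}$. As in \cite{Car1}, this locus has to contain a curve if the rank of the representation is not divisible by $qq_1$. We construct $V$ of such a rank, together with a long chain of plane curves $\Gamma_0,\ldots,\Gamma_{m+1}$ over $\kb$, with the following properties (up to Galois conjugation). If $V'$ agrees with $V$ modulo $t^{q^2}$, then every curve in the rank variety of $V'$ specializes to a union of some of the $\Gamma_r$, with $r\geq 1$. Moreover, if the specialization contains $\Gamma_r$, then a bound for the elementary divisors at one point near $\Gamma_r\cap\Gamma_{r-1}$ implies that it contains $\Gamma_{r-1}$ as well. These two properties are incompatible.

In Section~\ref{section_review} we collect what we need about serial algebras and rank varieties. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{section_main}, and Section~\ref{section_examples} contains some consequences for non-abelian groups.

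\section{Serial algebras and rank varieties}\label{section_review}

A finite-dimensional algebra is \emph{serial} if its indecomposable projective modules, both left and right, are uniserial. The next result is due to Morita \cite{Mor} and Srinivasan \cite{Sri}; for fields that are not algebraically closed, see \cite{EG}.

\begin{thm}\label{thm_serial}
If $H$ is a finite $p$-solvable group with cyclic Sylow $p$-subgroups, then $kH$ is serial.
\end{thm}

We will use it through the following standard presentation.

\begin{prop}\label{prop_truncated}
If $H$ is as above and $B$ is a block of $kH$, then there are a semisimple $k$-algebra $S$ and an $S$-bimodule $M$ such that $B\simeq T_S(M)/(M^{\otimes \ell})$, where $T_S(M)$ is the tensor algebra and $\ell$ is the Loewy length of $B$.
\end{prop}

\begin{proof}
We may assume that $B$ is not semisimple. Since $B$ is serial, connected, and self-injective, its indecomposable projective modules $Q_i$ can be ordered cyclically so that $Q_{i+1}$ is the projective cover of $\rad Q_i$ (see \cite[\S IV.2]{ARS}). The module $\rad Q_i$ is not projective, since otherwise it would be a direct summand of $Q_i$. Therefore $Q_{i+1}$ is at least as long as $Q_i$, and all the $Q_i$ have length $\ell$.

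Since $k$ is perfect, we can write $B=S\oplus\rad B$, with $S$ a semisimple subalgebra, and $\rad B=M\oplus(\rad B)^2$, with $M$ an $S$-bimodule. We get a surjection $T_S(M)/(M^{\otimes\ell})\to B$. For every primitive idempotent $e\in S$, the $S$-module $Me$ is simple, hence by induction so is $M^{\otimes i}e$. For $i<\ell$, this surjects onto the nonzero module $(\rad B)^ie/(\rad B)^{i+1}e$, hence it is isomorphic to it. The assertion follows by comparing dimensions.
\end{proof}

We next state Dade's lemma \cite{Dad}, in the case of two variables, and Chouinard's theorem \cite{Cho}.

\begin{thm}\label{thm_Dade}
Let $\Omega$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item[i)] A finite-dimensional module over $\Omega[u_1,u_2]/(u_1^p,u_2^p)$ is free if it is free over $\Omega[u]/(u^p)$ for every nonzero linear combination $u$ of $u_1$ and $u_2$.
\item[ii)] If $P$ is a finite $p$-group, then a finite-dimensional $\Omega P$-module is free if its restriction to every elementary abelian subgroup is free.
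\end{enumerate}
\end{thm}

For the rest of this section, let $G$ be as in Theorem~\ref{thm2}, and put $e_1=q_1/q$ and $e_2=q_2/q$. After subtracting $1$ from the three generators, an $R$-representation of $G$ is the same as a finite free $R$-module with commuting operators $X$, $Y$, $Z$ such that
\begin{equation}\label{eq_relations}
X^q=Y^{q_1}=Z^{q_2}=0.
\end{equation}
For $c,a,b\in R$, we consider the operator
$$T(c,a,b)=cX+aY^{e_1}+bZ^{e_2},$$
whose $q$th power is $0$. In general, we say that an operator $T$ on an $R$-module, with $T^q=0$, \emph{acts freely} if the module is free over $R[T]/(T^q)$.

Let $\Kb$ be an algebraic closure of $k((t))$ and let $\Ob$ be its valuation ring. It contains an algebraic closure $\kb$ of $k$, which we identify with the residue field. The \emph{rank variety} of an $\cO$-representation $V'$ is
$$\Sigma(V')=\big\{[c:a:b]\in\P^2(\Kb)\mid T(c,a,b)\ \text{does not act freely on}\ V'\otimes_{\cO}\Kb\big\}.$$
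This is the closed subset defined by $\rank T(c,a,b)^{q-1}<\rank(V')/q$. The following is a variant of Carlson's result \cite{Car1} on the dimensions of periodic modules.

\begin{prop}\label{prop_curve}
If $\rank(V')$ is not divisible by $qq_1$, then $\Sigma(V')$ contains a curve.
\end{prop}

\begin{proof}
Otherwise $\Sigma(V')$ is finite, hence it misses the line $b=\mu c+\nu^{e_1}a$ for general $\mu,\nu\in\Kb$. The operators $X'=X+\mu Z^{e_2}$ and $Y'=Y+\nu Z^{e_2/e_1}$ satisfy $(X')^q=(Y')^{q_1}=0$, so $1+X'$ and $1+Y'$ define an action of $\Z/q\Z\times\Z/q_1\Z$ on $V'\otimes\Kb$. By the choice of the line, all nontrivial linear combinations of $X'$ and $(Y')^{e_1}$ act freely. Their $(q/p)$th powers run over all nontrivial linear combinations of $u_1=(X')^{q/p}$ and $u_2=(Y')^{q_1/p}$. Since $1+u_1$ and $1+u_2$ give the action of the largest elementary abelian subgroup, Theorem~\ref{thm_Dade} implies that $V'\otimes\Kb$ is free over the group algebra of $\Z/q\Z\times\Z/q_1\Z$. This contradicts the hypothesis.
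\end{proof}

We need a way to see that a point lies outside $\Sigma(V')$ from finite-order data. Let $R$ be a nonzero quotient of $\Ob$ and let $T$ be an operator on a finite free $R$-module $W$, with $T^q=0$. A vector is \emph{primitive} if it is nonzero modulo the maximal ideal. We say that $T$ is \emph{nondegenerate} if there is a direct summand $E$ of the $R$-module $W$, of rank equal to $\rank(W)/q$, such that $T^{q-1}w\neq 0$ for every primitive $w\in E$. If $R=\kb$, this just means that $T$ acts freely.

\begin{lem}\label{lem_nondeg}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] If $T$ is nondegenerate and it is the reduction of an operator $T'$ on $\Ob^{\,n}$ with $(T')^q=0$, then $T'$ acts freely on $\Kb^{\,n}$.
\item[ii)] Let $0\to W'\to W\to W''\to 0$ be a $T$-equivariant exact sequence of finite free $R$-modules. If $T$ acts freely on $W'$ and it is nondegenerate on $W''$, then it is nondegenerate on $W$.
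\end{enumerate}
\end{lem}

\begin{proof}
For i), lift $E$ to a direct summand of $\Ob^{\,n}$. Every nonzero vector in its $\Kb$-span is a multiple of a primitive one, hence it is not killed by $(T')^{q-1}$. Therefore $(T')^{q-1}$ has rank $\geq n/q$, and all Jordan blocks of $T'$ have size $q$.

For ii), let $E'$ be the $R$-span of a basis of $W'$ over $R[T]/(T^q)$, let $E''\subseteq W$ be a lift of the given summand of $W''$, and take $E=E'\oplus E''$. Consider a primitive vector $w=w'+w''$ in $E$. If $w''$ is primitive, then $T^{q-1}w$ has nonzero image in $W''$. If not, then $w'$ is primitive, and $T^{q-1}w\equiv T^{q-1}w'\not\equiv 0$ modulo the maximal ideal.
\end{proof}

\begin{rmk}\label{rmk_roots}
A polynomial in one variable over $\Ob$ with nonzero reduction is a product of polynomials of degree $\leq 1$ with nonzero reduction. Hence every root of the reduction lifts to a root in $\Ob$. By restricting to a suitable line, we deduce that if $F\in\Ob[c,a,b]$ is homogeneous, with reduction $\overline{F}\neq 0$, then every point of $(\overline{F}=0)\subseteq\P^2(\kb)$ is the reduction of a point of $(F=0)$.
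\end{rmk}

\section{Proofs of the two theorems}\label{section_main}

We first construct the almost invariant flags needed for Theorem~\ref{thm1}.

\begin{prop}\label{prop_flag}
Let $S$ be a finite-dimensional semisimple $k$-algebra and let $V$ be an $S\otimes_k\cO$-module that is finite and free over $\cO$. Let $\cJ\subseteq\End_{\cO}(V)$ be an $\cO$-submodule with $S\cJ S\subseteq\cJ$. If $\cJ^{\ell}V\subseteq t^{\ell^2j}V$, then there is a decomposition $V=V_1\oplus\ldots\oplus V_{\ell}$ of $S\otimes_k\cO$-modules such that
$$\cJ V_i\subseteq V_{i+1}+\ldots+V_{\ell}+t^jV\quad\text{for}\quad 1\leq i\leq \ell.$$
\end{prop}

\begin{proof}
Put $c=\ell j$ and consider the $S\otimes\cO$-module
$$L=\sum_{i=0}^{\ell-1}t^{-ic}\cJ^iV\subseteq V[1/t].$$
We have $V\subseteq L\subseteq t^{-(\ell-1)c}V$. Since $t^{-\ell c}\cJ^{\ell}V\subseteq V$, we also have $\cJ L\subseteq t^cL$. The ring $S\otimes\cO$ is a product of matrix rings over rings $k'[[t]]$, with $k'/k$ finite. By Morita equivalence and the theorem on elementary divisors, we can thus write
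$$V=\bigoplus_{\lambda=0}^{(\ell-1)c}V(\lambda)\quad\text{and}\quad L=\bigoplus_{\lambda=0}^{(\ell-1)c}t^{-\lambda}V(\lambda)$$
as $S\otimes\cO$-modules. The inclusion $\cJ L\subseteq t^cL$ says that the component $V(\lambda)\to V(\mu)$ of every element of $\cJ$ is divisible by $t^{c+\lambda-\mu}$. In particular, it is divisible by $t^j$ when $\mu-\lambda\leq c-j$.

Since $\ell(c-j)=(\ell-1)c$, we can split $\{0,\ldots,(\ell-1)c\}$ into consecutive intervals $I_1,\ldots,I_{\ell}$, each of diameter $\leq c-j$. The modules $V_i=\bigoplus_{\lambda\in I_i}V(\lambda)$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose first that $G$ is $p$-solvable. We show that we may take $\ell$ to be the Loewy length of $kG$, which equals $q$ when $G=\Z/q\Z$. Every representation is the direct sum of its block components, so it is enough to consider a block $B=T_S(M)/(M^{\otimes\ell})$ as in Proposition~\ref{prop_truncated}, and a $B\otimes\cO_m$-module $V$ that is finite and free over $\cO_m$, with $m\geq\ell^2j$.

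Since $S$ is semisimple, we have an isomorphism of $S\otimes\cO_m$-modules $V\simeq W\otimes_k\cO_m$, where $W=V/tV$. The action of $M$ is given by an $S$-bimodule map $M\to\End_k(W)\otimes_k\cO_m$. We lift it, coefficient by coefficient, to an $S$-bimodule map $\varphi\colon M\to\End_k(W)\otimes_k\cO$. As $M^{\otimes\ell}$ acts by $0$ on $V$, we may apply Proposition~\ref{prop_flag} to $V'=W\otimes_k\cO$ and to the $\cO$-span $\cJ$ of $\varphi(M)$. We get a decomposition $V'=V_1\oplus\ldots\oplus V_{\ell}$. Let $\varphi'$ be obtained from $\varphi$ by keeping only the components $V_i\to V_{i'}$ with $i'>i$. This is again an $S$-bimodule map, it is congruent to $\varphi$ modulo $t^j$, and every product of $\ell$ of its values is $0$. Therefore $\varphi'$ makes $V'$ a $B\otimes\cO$-module with $V'/t^jV'\simeq V/t^jV$.

We deduce the general case by the usual reduction in the theory of cyclic blocks (see \cite{Alp}). We may assume that $G$ has a Sylow $p$-subgroup $P\neq 1$. Let $P_1\subseteq P$ be the subgroup of order $p$ and let $H=N_G(P_1)$. An automorphism of $P$ of order prime to $p$ that is trivial on $P_1$ is trivial, hence $C_G(P_1)$ has a normal $p$-complement by Burnside's transfer theorem. Since the order of $H/C_G(P_1)$ divides $p-1$, it follows that $H$ is $p$-solvable. We show that if \eqref{eq_stable} holds for $H$, then it holds for $G$ with the same $j$ and $m$.

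Note that $P_1$ is the only subgroup of order $p$ in $H$. Therefore $P_1$ fixes only the trivial coset in $G/H$, and $P$ acts freely on the other cosets. Since $[G:H]$ is prime to $p$, we get $k[G/H]=k\oplus Q$, with $Q$ free over $kP$ and thus projective over $kG$. If $V$ is an $\cO_m$-representation of $G$, then
$$\Ind_H^G(V\vert_H)\simeq V\otimes_kk[G/H]=V\oplus(V\otimes_kQ),$$
and $V\otimes_kQ$ is a projective $\cO_mG$-module. Choose an $\cO$-representation of $H$ that agrees with $V\vert_H$ modulo $t^j$, and let $V''$ be the induced representation of $G$. We have $V''/t^jV''\simeq V/t^jV\oplus Q_j$, with $Q_j$ a projective $\cO_jG$-module. Lift $Q_j$ to a projective $\cO G$-module $\widetilde{Q}$, and lift the inclusion of $Q_j$ to an $\cO G$-linear map $\widetilde{Q}\to V''$. This map is injective modulo $t$, hence its cokernel $V'$ is free over $\cO$. By construction, $V'/t^jV'\simeq V/t^jV$.
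\end{proof}

From now on, $G$ is as in Theorem~\ref{thm2}. Our representation will be a tensor product $N\otimes_kU$, and we begin with the first factor. Its role is to produce operators that behave like polynomial functions of $a$ and $b$, as far as the freeness of $T(1,a,b)$ is concerned.

Let $\Lambda=k[x,z]/(x^q,z^{q_2})$. We grade $\Lambda[\xi,\zeta]$ by the degree in $\xi$ and $\zeta$, and put
\begin{equation}\label{eq_N}
N_n=\big\{(f,g)\in\Lambda[\xi,\zeta]_n\oplus\Lambda[\xi,\zeta]_{n-1}\mid xf-z^{q_2-1}\zeta g=0,\ \ zf+x^{q-1}\xi g=0\big\}.
\end{equation}
The sum $\bigoplus_{n\geq 0}N_n$ is a graded $\Lambda[\xi,\zeta]$-module, and we denote by $N$ its quotient by $\bigoplus_{n\geq q_1}N_n$. The $N_n$ are the even cosyzygies of $k$ over $\Lambda$, computed from the dual of Tate's resolution \cite{Tat}, and $\xi$ and $\zeta$ are the cohomology operators of \cite{Eis}. We only need the following properties.

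\begin{lem}\label{lem_N}
The module $N$ has the following properties:
\begin{enumerate}
\item[i)] We have $\dim_kN\equiv q_1\pmod{qq_1}$.
\item[ii)] Let $R$ be a commutative $k$-algebra, let $b\in R$, and put $x_b=x+bz^{e_2}$. There is a graded $R[\xi]$-linear surjection $\Phi\colon N\otimes_kR\to R[\xi]/(\xi^{q_1})$ such that $\Phi\circ x_b=0$ and $\Phi\circ\zeta=b^q\xi\Phi$, and such that every graded piece of $\ker(\Phi)$ is free over $R[x_b]/(x_b^q)$.
\item[iii)] There is a graded $k[\zeta]$-linear surjection $\Psi\colon N\to k[\zeta]/(\zeta^{q_1})$ such that $\Psi\circ z=0$, and such that every graded piece of $\ker(\Psi)$ is free over $k[z]/(z^{q_2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_x$ be the complex of free $k[x]/(x^q)$-modules with generators $\xi^i$ in degree $2i$ and $\xi^i\theta$ in degree $2i+1$, for $i\geq 0$, and with differential $\xi^i\mapsto x\xi^i\theta$ and $\xi^i\theta\mapsto x^{q-1}\xi^{i+1}$. Its cohomology is $k\cdot x^{q-1}$, placed in degree $0$. We similarly define $I_z$ over $k[z]/(z^{q_2})$, with generators $\zeta^i$ and $\zeta^i\eta$. In $I=I_x\otimes_kI_z$ we have
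$$d(f+g\theta\eta)=(xf-z^{q_2-1}\zeta g)\theta+(zf+x^{q-1}\xi g)\eta,$$
hence $N_n$ is the module of cocycles of $I$ in degree $2n$. The terms of $I$ are free over $\Lambda$, and its cohomology is $k$, placed in degree $0$. This gives $\dim_kN_n\equiv 1\pmod{qq_2}$ for all $n$, and i) follows.

We next prove ii) when $b=0$, in which case we may assume $R=k$. Let $\varepsilon\colon I_z\to k$ be the map that takes the coefficient of $z^{q_2-1}$ in degree $0$ and vanishes in positive degrees. As a complex of vector spaces, $I_z$ is the direct sum of $k\cdot z^{q_2-1}$ and of the acyclic complex $\ker(\varepsilon)$. Therefore $1\otimes\varepsilon\colon I\to I_x$ is a split surjection, whose kernel is a direct sum of shifts of the cone of the identity of $I_x$. The cocycles of such a cone are free over $k[x]/(x^q)$ in every degree, while the cocycles of $I_x$ in degree $2n$ are given by $k\cdot x^{q-1}\xi^n$. Since $1\otimes\varepsilon$ commutes with $x$ and $\xi$ and vanishes on $\zeta I$, it induces a map $\Phi$ with the required properties. The same argument, with the two factors interchanged, gives iii).

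For general $b$, note that $\Lambda\otimes R=R[x_b,z]/(x_b^q,z^{q_2})$. Define $h$ in the polynomial ring $R[x,z]$ by $zh=x^{q-1}-x_b^{q-1}$. We have
$$x_bh=bz^{e_2-1}x^{q-1}-b^qz^{q_2-1},$$
as one sees after multiplying by $z$. If we put $f'=f+h\xi g$ and $\zeta'=\zeta-b^q\xi$, then
\begin{align*}
zf'+x_b^{q-1}\xi g&=zf+x^{q-1}\xi g,\\
x_bf'-z^{q_2-1}\zeta'g&=(xf-z^{q_2-1}\zeta g)+bz^{e_2-1}(zf+x^{q-1}\xi g).
\end{align*}
Therefore the $(\Lambda\otimes R)[\xi,\zeta]$-linear map $(f,g)\mapsto(f',g)$ identifies $N\otimes R$ with the module defined as in \eqref{eq_N}, but using $x_b,z,\xi,\zeta'$ in place of $x,z,\xi,\zeta$. By the case $b=0$, we get a map $\Phi$ with $\Phi\circ x_b=\Phi\circ\zeta'=0$ and with the required kernel. This completes the proof of ii).
\end{proof}

We now define the second factor. Fix $m\geq q^2$. Let $k'/k$ be an extension of prime degree $d\neq p$, large enough so that there are $\alpha_0,\ldots,\alpha_{m+1}\in k'\smallsetminus k$ that are pairwise non-conjugate over $k$. The $d(m+2)$ elements $\sigma(\alpha_r)$, where $\sigma$ runs over the $k$-embeddings of $k'$ in $\kb$, are thus distinct and nonzero. Let $U$ be the free $k'[[t]]$-module with basis
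$$u^i_r,\ \ \text{for}\ 0\leq i\leq q-1\ \text{and}\ 0\leq r\leq m,\quad\text{together with}\quad u^{q-1}_{m+1}.$$
We think of this basis as consisting of $q$ chains, indexed by $i$, with the last one longer than the others. With the convention that $u_r^i=0$ for all other pairs of indices, we define $k'[[t]]$-linear operators on $U$ by
$$Du^i_r=\alpha_ru^i_r,\qquad Ju^i_r=\alpha_r^{-1}u^i_r+t^{i+1}u^i_{r+1}+t^{q-i}u^i_{r-1},\qquad Cu^i_r=t^ru^{i+1}_r.$$
It is clear that $C^q=0$ and $CD=DC$. For $i\leq q-2$ and $r\leq m$, with $(i,r)\neq(q-2,m)$, both $CJu_r^i$ and $JCu_r^i$ are equal to
$$\alpha_r^{-1}t^ru^{i+1}_r+t^{i+r+2}u^{i+1}_{r+1}+t^{q-i+r-1}u^{i+1}_{r-1},$$
while for $i=q-1$ both are $0$. Finally, we have $(JC-CJ)u_m^{q-2}=t^{m+q}u^{q-1}_{m+1}$. We conclude that
\begin{equation}\label{eq_commute}
CJ\equiv JC\pmod{t^m}.
\end{equation}
In what follows we view $U$ as a free $\cO$-module. Its rank is $d\big(q(m+1)+1\big)$, which is prime to $p$.

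\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $V=N\otimes_k(U/t^mU)$, with the operators
$$X=x+(\xi^{e_1}J+\zeta^{e_1}D)+C,\qquad Y=\zeta,\qquad Z=z,$$
where $x,z,\xi,\zeta$ act on the first factor and $J,D,C$ on the second one. The operators $X$, $Y$, and $Z$ commute, and $Y^{q_1}=Z^{q_2}=0$. By \eqref{eq_commute}, the three summands of $X$ commute with each other. Each of them has $q$th power equal to $0$: for the middle one, this is because its $q$th power raises the degree in $N$ by $q_1$. Since we are in characteristic $p$, we get $X^q=0$. Therefore \eqref{eq_relations} holds, and $V$ is an $\cO_m$-representation of $G$.

Suppose that $V'$ is an $\cO$-representation with $V'/t^{q^2}V'\simeq V/t^{q^2}V$. By Lemma~\ref{lem_N}i), we have $\rank(V')\equiv q_1\cdot\rank(U)\not\equiv 0\pmod{qq_1}$. It follows from Proposition~\ref{prop_curve} that there is a homogeneous polynomial $F\in\Ob[c,a,b]$ of positive degree, with reduction $\overline{F}\neq 0$, such that
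\begin{equation}\label{eq_F}
(F=0)\subseteq\Sigma(V').
\end{equation}
We will get a contradiction by exhibiting a point of $(F=0)$ that is not in $\Sigma(V')$.

\smallskip
\noindent\emph{Step 1: reduction to an operator on $U$}. Let $R$ be either $\kb$ or $\Ob/(t^{q^2})$, and let $a,b\in R$. On $V\otimes_{\cO}R=V'\otimes_{\cO}R$ we have
$$T(1,a,b)=x_b+\xi^{e_1}J+\zeta^{e_1}(a+D)+C.$$
The map $\Phi$ in Lemma~\ref{lem_N}ii) induces a surjection of $V\otimes R$ onto $W''=R[\xi]/(\xi^{q_1})\otimes_{\cO}U$, which takes $T(1,a,b)$ to the operator
$$T''=\xi^{e_1}A+C,\quad\text{where}\quad A=A(a,b)=J+b^{q_1}(a+D).$$
We filter the kernel of this surjection by $n+i$, where $n$ is the degree in $N$ and $i$ is the index of the chain in $U$. The operator $T(1,a,b)-x_b$ strictly increases $n+i$. Hence $T(1,a,b)$ acts on the successive quotients as $x_b$, that is, freely, and so it acts freely on the kernel. By Lemma~\ref{lem_nondeg}, we conclude that
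\begin{equation}\label{eq_test}
\text{if $T''$ is nondegenerate, then no point of $\Sigma(V')$ reduces to $[1:a:b]\in\P^2(R)$.}
\end{equation}

Let us describe $A$. For $\alpha\in\kb^{\times}$, we put
$$F_{\alpha}(a,b)=(a+\alpha)b^{q_1}+\alpha^{-1}.$$
The module $U\otimes_{\cO}\Ob$ is a direct sum indexed by the embeddings $\sigma$, and each summand is a direct sum of $q$ chains. With respect to this decomposition, $A$ is block diagonal. The block $A_{\sigma,i}$ is tridiagonal, with diagonal entries $F_{\sigma(\alpha_r)}(a,b)$, for $0\leq r\leq m$ (for $0\leq r\leq m+1$, if $i=q-1$). Its entries just below the diagonal are equal to $t^{i+1}$, and those just above the diagonal are equal to $t^{q-i}$.

The polynomial $F_{\alpha}$ has degree one in $a$, with relatively prime coefficients. It thus defines an irreducible curve $\Gamma_{\alpha}$ in the affine plane over $\kb$, parametrized by $b\neq 0$. For $\beta\neq\alpha$, we have
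\begin{equation}\label{eq_difference}
F_{\alpha}-F_{\beta}=(\alpha-\beta)\big(b^{q_1}-(\alpha\beta)^{-1}\big),
\end{equation}
so $\Gamma_{\alpha}$ and $\Gamma_{\beta}$ meet in exactly one point. No third curve $\Gamma_{\gamma}$ passes through this point, since $\gamma F_{\gamma}(a,b)$ is a nonzero polynomial of degree $\leq 2$ in $\gamma$.

\smallskip
\noindent\emph{Step 2: the components of $(\overline{F}=0)$}. In this step we take $R=\kb$. Consider first the operator $T(0,1,1)=\zeta^{e_1}+z^{e_2}$, which only involves the factor $N$. If $\Psi$ is as in Lemma~\ref{lem_N}iii), then this operator acts freely on $\ker(\Psi)$, as we see by filtering by degree. It also acts freely on the quotient $k[\zeta]/(\zeta^{q_1})$, and thus on $V\otimes\kb$. By Lemma~\ref{lem_nondeg}i), no point of $\Sigma(V')$ reduces to $[0:1:1]$.

Suppose next that $(a,b)\in\kb^{\,2}$ lies on none of the curves $\Gamma_{\sigma(\alpha_r)}$ with $r\geq 1$. We decompose $U\otimes_{\cO}\kb$ into the eigenspaces of $D$. Both $A$ and $C$ preserve them, and on the eigenspace for $\sigma(\alpha_r)$ the operator $A$ is the scalar $F_{\sigma(\alpha_r)}(a,b)$. If $r\geq 1$, then $C$ vanishes on this eigenspace, so $T''$ is a nonzero multiple of $\xi^{e_1}$ on the corresponding summand of $W''$, and it acts freely. If $r=0$, then $C$ is a single Jordan block of size $q$, and by filtering by the degree in $\xi$ we see again that $T''$ acts freely. By \eqref{eq_test}, no point of $\Sigma(V')$ reduces to $[1:a:b]$.

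It now follows from \eqref{eq_F} and Remark~\ref{rmk_roots} that the line $(c=0)$ is not a component of $(\overline{F}=0)$, and that every component is the closure of some $\Gamma_{\sigma(\alpha_r)}$, with $r\geq 1$. Among these components, we choose one with $r$ minimal, and put
$$\alpha=\sigma(\alpha_r)\quad\text{and}\quad\beta=\sigma(\alpha_{r-1}).$$
Thus $\overline{F}$ vanishes on $\Gamma_{\alpha}$, but it does not vanish identically on $\Gamma_{\beta}$.

\smallskip
\noindent\emph{Step 3: a point near $\Gamma_{\alpha}\cap\Gamma_{\beta}$}. Consider the Laurent polynomial
$$F\big(1,-\beta-\beta^{-1}b^{-q_1},b\big)\in\Ob[b,b^{-1}].$$
Its reduction is the restriction of $\overline{F}$ to $\Gamma_{\beta}$, which is nonzero and vanishes at $\Gamma_{\alpha}\cap\Gamma_{\beta}$. By Remark~\ref{rmk_roots}, there is $(a,b)\in\Ob^{\,2}$, reducing to the point $\Gamma_{\alpha}\cap\Gamma_{\beta}$, such that
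$$F(1,a,b)=0\quad\text{and}\quad F_{\beta}(a,b)=0.$$
Note that $F_{\alpha}(a,b)$ lies in the maximal ideal of $\Ob$, while $F_{\gamma}(a,b)$ is a unit for every $\gamma\neq\alpha,\beta$.

We claim that $A=A(a,b)$ is invertible over $\Kb$ and that $t^{q+1}A^{-1}$ has entries in $\Ob$. For $\sigma'\neq\sigma$, the block $A_{\sigma',i}$ is invertible over $\Ob$. It is thus enough to show that $\det(A_{\sigma,i})$ is $t^{q+1}$ times a unit. The expansion of a tridiagonal determinant gives
$$\det(A_{\sigma,i})=\sum_{\mathcal{M}}(-t^{q+1})^{\#\mathcal{M}}\prod_{s\ \text{not covered by}\ \mathcal{M}}F_{\sigma(\alpha_s)}(a,b),$$
where $\mathcal{M}$ runs over the sets of disjoint pairs $\{s,s+1\}$ of indices of the block. The index $r-1\leq m$ occurs in every block, and since $F_{\beta}(a,b)=0$, only those $\mathcal{M}$ that cover it contribute. The terms with $\#\mathcal{M}\geq 2$ are divisible by $t^{2q+2}$, so it remains to look at the single pairs $\{r-1,r\}$ and $\{r-2,r-1\}$. If the index $r$ occurs in the block, then the first pair contributes $t^{q+1}$ times a unit, and the second one, if it exists, contributes a multiple of $t^{q+1}F_{\alpha}(a,b)$. If the index $r$ does not occur, then $r=m+1$, and the only pair is $\{m-1,m\}$, which contributes $t^{q+1}$ times a unit. This proves the claim.

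We now take $R=\Ob/(t^{q^2})$. If $u\in U\otimes_{\cO}R$ satisfies $A^{q-1}u=0$, then the claim gives $t^{q^2-1}u=0$, so $u$ is not primitive. Let
$$E=\bigoplus_{0\leq s<e_1}\xi^s\cdot(U\otimes_{\cO}R)\subseteq W'',$$
which is a direct summand of rank $\rank(W'')/q$. If $w=\sum_s\xi^sw_s\in E$ is primitive, then some $w_s$ is primitive. The coefficient of $\xi^{s+e_1(q-1)}$ in $(T'')^{q-1}w$ is $A^{q-1}w_s$, which is nonzero. Therefore $T''$ is nondegenerate, and \eqref{eq_test} gives $[1:a:b]\not\in\Sigma(V')$. Since $F(1,a,b)=0$, this contradicts \eqref{eq_F}.
\end{proof}

\begin{rmk}\label{rmk_rank2}
For an abelian group of $p$-rank two, the rank variety lies in $\P^1$, and the above argument has no analogue. We do not know whether these groups are stable, even in the case of $\Z/2\Z\times\Z/2\Z$. We also do not know the best exponent for $\Z/q\Z$, which by Theorem~\ref{thm1} and the example following it lies between $q$ and $q^2$. For $q=2$ it is equal to $2$, by \cite{FF}.
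\end{rmk}

\section{Retracts and non-abelian examples}\label{section_examples}

Suppose that $H$ is a retract of a finite group $G$, that is, a subgroup for which there is a homomorphism $G\to H$ that restricts to the identity on $H$. If $G$ is stable, then so is $H$. Indeed, given an $\cO_m$-representation of $H$, we may pull it back to $G$, approximate it there by an $\cO$-representation, and restrict the result to $H$.

\begin{proof}[Proof of Corollary~\ref{cor}]
A finite abelian group containing $(\Z/p\Z)^3$ has a direct factor as in Theorem~\ref{thm2}, hence it is not stable. Since $\Z/p\Z$ is stable by Theorem~\ref{thm1}, while $(\Z/p\Z)^3$ is not, we get the second assertion.
\end{proof}

The two theorems also settle the question for some familiar non-abelian groups.

\begin{cor}
The groups ${\rm SL}_2(\F_p)$ and $\GL_2(\F_p)$, as well as the symmetric groups $S_n$ with $n<2p$, are stable. The group of upper unitriangular $n\times n$ matrices over $\F_{p^f}$ is not stable if $f\cdot\lfloor n/2\rfloor\geq 3$.
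\end{cor}

\begin{proof}
The groups in the first assertion have Sylow $p$-subgroups of order $\leq p$, so Theorem~\ref{thm1} applies. For the second one, the entries in positions $(2i-1,2i)$ give a homomorphism from the unitriangular group onto $\F_{p^f}^{\lfloor n/2\rfloor}$. This is split by the corresponding elementary matrices, which commute with each other. We thus get an elementary abelian retract of rank $\geq 3$, and we conclude using Corollary~\ref{cor}.
\end{proof}

\end{document}
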